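\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Qad}{\mathcal Q}
\newcommand{\Ext}{\mathcal O}
\newcommand{\Tu}{T_{\rm u}}
\newcommand{\Ts}{T_{\rm s}}
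\newcommand{\dT}{\mathfrak d_T}
\newcommand{\arr}{\mathfrak t}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sN}{\mathsf N}

\title{Sharp Observation Times and Single-Measurement Lipschitz Stability\\ for a Wave Equation with Principal Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well one Dirichlet trace determines the spatial amplitude \(q\) of the principal memory term in a wave equation. For an affine initial displacement, Diao and Durdiev recently proved H\"older stability from both Cauchy traces, in three dimensions, for an exponential kernel and \(W^{5,\infty}\) coefficients. We prove Lipschitz stability from the Dirichlet trace alone. The result holds in every dimension \(n\ge2\), for every \(W^{1,1}\) kernel that does not vanish at the origin, and uniformly on bounded subsets of \(H^m\), \(m>n/2+1\), without sign or smallness conditions. For a convex measurement surface and an affine excitation, we find the exact thresholds \(\Tu\le\Ts\) for the observation time \(T\). Uniqueness holds if and only if \(T\ge\Tu\). For \(T<\Ts\) there is no H\"older estimate, however strong the Sobolev norm of the data. For \(T>\Ts\) the Lipschitz estimate holds and is two-sided. The proof combines a negative-order Carleman estimate, unique continuation at the exact wave speed, and a high-frequency observability argument.
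\end{abstract}

\tableofcontents

\section{Introduction}

In a viscoelastic medium the stress at a given instant depends on all earlier strains. If the relaxation law is known and only its strength varies from point to point, then the unknown is a single function of the space variable, and one may hope to find it from a single experiment. We determine, for a scalar model, how long that experiment must last and how stable the recovery is.

Let \(n\ge2\), and let \(D\Subset\Omega\) be bounded domains in \(\R^n\), with \(\partial\Omega\) smooth. Consider
\begin{equation}\label{eq:memory}
\begin{cases}
 u_{tt}-\Delta u+\displaystyle\int_0^t k(t-t')\diver\bigl(q(x)\nabla u(x,t')\bigr)\dd t'=0,
 &x\in\R^n,\ t>0,\\[1mm]
 u(x,0)=f(x),\qquad u_t(x,0)=0,&x\in\R^n.
\end{cases}
\end{equation}
The kernel \(k\) and the excitation \(f\) are known, and the coefficient \(q\) is supported in \(\overline D\). Writing \(u_q\) for the solution, we seek to invert
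\begin{equation}\label{eq:map}
 q\longmapsto u_q|_{\Sigma_T},\qquad \Sigma_T=\partial\Omega\times(0,T).
\end{equation}

\subsection*{Related work}

The closest result is due to Diao and Durdiev \cite{DD}. They take \(n=3\), \(k(t)=\beta e^{-\beta t}\), an excitation that is affine near \(\overline D\), and coefficients bounded in \(W^{5,\infty}\) with \(0\le q\le1-c_0\). From both lateral Cauchy traces they obtain uniqueness and an \(L^2\) estimate with a H\"older exponent \(\kappa<1\), provided \(T\) exceeds a bound dictated by their Carleman weight. Earlier single-measurement results include the two-dimensional H\"older estimate of \cite{RY} and the three-dimensional logarithmic estimate of \cite{dBO}. The introduction of \cite{DD} lists further results, among them a two-dimensional Lipschitz estimate of Romanov for a plane impulse under a smallness assumption.

Lipschitz estimates are known for several neighboring problems in which the unknown is not in the principal part. Inverse source problems with known memory are treated in \cite{CLY,LSY,IY20}. For the Moore--Gibson--Thompson equation, \cite{ALZ} proves a two-sided estimate for the coefficient of \(u_{tt}\) under a condition on the initial acceleration, and \cite{PR} recovers the initial acceleration when the coefficients are smooth and known. Memory kernels are recovered from infinitely many excitations in \cite{CdHS,GS}.

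Without memory, single-measurement results rest on the method of Bukhgeim and Klibanov \cite{BK}. For a divergence-form coefficient, see \cite{IY03}, which uses a Carleman estimate in \(H^{-1}\), and \cite{KY}. Sharp times for recovering a sound speed were obtained by Stefanov and Uhlmann \cite{SU}. We follow their plan: a Carleman estimate at convex points, Tataru's unique continuation theorem \cite{Tataru} away from the unknown, and a microlocal argument for stability. Their theorems do not apply to \eqref{eq:memory}. The equation is nonlocal in time and not reversible, and the unknown enters through a first-order operator that is not elliptic.

\subsection*{Stability result and proof strategy}

Theorem~\ref{thm:lipschitz} gives Lipschitz stability for \eqref{eq:map} as soon as every line through a point of \(\overline D\) leaves \(\overline\Omega\), in at least one direction, before time \(T\). It contains the main theorem of \cite{DD}, with \(\kappa=1\), under weaker hypotheses; see Remark~\ref{rem:comparison}. For convex \(\Omega\) and affine \(f\), Theorem~\ref{thm:uniqueness} says exactly which pairs of coefficients have the same data. Theorem~\ref{thm:instability} shows that H\"older stability fails if some line stays inside \(\Omega\) for too long. Corollary~\ref{cor:trichotomy} combines the three results.

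Let \(r=q_1-q_2\). After two time derivatives and a deconvolution, the difference of the two solutions becomes a wave \(y\) with initial value \(-\diver(r\nabla f)\) and source \(\diver(rb)\), where \(b\) is bounded. At high frequencies the source is negligible and the memory acts as a damping, so the initial value is observable up to a compact error. To remove this error we need uniqueness for the linear problem. Only the derivative of \(r\) along \(\nabla f\) is controlled, so this uniqueness must be proved for \(r\) and \(y\) in \(L^2\). We first carry the vanishing of \(y\), at unit speed, from the exterior to a point where a ball touches \(\supp r\). A local Bukhgeim--Klibanov argument then shows that \(r\) vanishes near that point. Both steps use one negative-order Carleman estimate.

Section~\ref{sec:setting} states the results, and Section~\ref{sec:forward} solves the forward problem. Section~\ref{sec:reduction} derives the linear problem and relates it to the boundary data. Sections~\ref{sec:carleman} and~\ref{sec:contact} prove uniqueness for the linear problem, and Section~\ref{sec:high} treats high frequencies. The theorems are proved in Section~\ref{sec:proofs}.

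\paragraph{Notation.}
We write \(\Box=\partial_t^2-\Delta\), \(\Lambda=(-\Delta)^{1/2}\), and \(\Ext=\R^n\setminus\overline\Omega\). An unadorned \(\norm{\cdot}\) is an \(L^2\) norm. A distribution is \emph{causal} if it vanishes for \(t<0\), and functions given for \(t\ge0\) are extended by zero. The symbols \(\delta_0\), \(*\) and \(\partial_t^{-1}\) denote the Dirac mass at \(t=0\), convolution in \(t\), and the causal primitive. For causal \(g\), put \(g^{\rm e}(t)=g(t)+g(-t)\) and \(g^{\rm o}(t)=g(t)-g(-t)\). For a Banach space \(X\), let \(\mathcal C_\mu(X)\) be the space of continuous \(v\colon[0,\infty)\to X\) with finite norm \(\sup_te^{-\mu t}\norm{v(t)}_X\). Constants never depend on the Carleman parameter \(s\).

\section{Problem setting and main results}\label{sec:setting}

All data are real-valued. Throughout the paper we assume
\begin{equation}\label{eq:standing}
 k\in W^{1,1}(0,\infty),\qquad k(0)\ne0,\qquad f\in C_c^\infty(\R^n).
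\end{equation}
Only the restriction of \(k\) to \((0,T)\) affects the measurement. Fix real numbers \(m>n/2+1\) and \(M>0\), and set
\begin{equation}\label{eq:class}
 \Qad=\bigl\{q\in H^m(\R^n):\ \supp q\subset\overline D,\ \norm q_{H^m}\le M\bigr\}.
\end{equation}

\begin{proposition}\label{prop:forward}
For \(q\in\Qad\), problem \eqref{eq:memory} has a unique solution \(u_q\in C^2([0,\infty);H^m)\). For every \(\sigma\in(n/2+1,m]\) there is \(\mu\) such that \(q\mapsto u_{q,tt}\) is bounded and continuous from \(\Qad\), with the \(H^\sigma\) topology, to \(\mathcal C_\mu(H^\sigma)\).
\end{proposition}

The proof is in Section~\ref{sec:forward}.

\subsection{The single-measurement setting}

The excitation used in \cite{DD} satisfies
\begin{equation}\label{eq:affine}
 \nabla f=\omega\quad\text{near }\overline D,\qquad\text{for a constant vector }\omega\ne0.
\end{equation}
For Lipschitz stability a weaker condition suffices:
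\begin{equation}\label{eq:transversal}
 \nabla f\cdot\nabla\psi_0\ne0\quad\text{on }\overline D,\qquad\text{for some convex }\psi_0\in C^1(\R^n).
\end{equation}
It holds, for instance, if one directional derivative of \(f\) has no zero in \(\overline D\). We measure the discrepancy between two data sets by
\begin{equation}\label{eq:discrepancy}
 \dT=\norm{\partial_t^3(u_{q_1}-u_{q_2})}_{L^2(\Sigma_T)}.
\end{equation}
By Lemma~\ref{lem:reduction}, this is finite and equivalent to the norm of \(u_{q_1}-u_{q_2}\) in \(H^3(0,T;L^2(\partial\Omega))\).

\subsection{Observation geometry and the main theorems}

Define two times \(\Tu\le\Ts\) by
\begin{equation}\label{eq:times}
\begin{aligned}
 \Tu&=\max_{x\in\overline D}\dist(x,\partial\Omega),\\
 \Ts&=\max\bigl\{\ell:\ x+[-\ell,\ell]\theta\subset\overline\Omega\ \text{ for some }x\in\overline D,\ \theta\in\Sph^{n-1}\bigr\}.
\end{aligned}
\end{equation}
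If \(\Omega\) is an ellipsoid whose center lies in \(D\), these are its shortest and longest semi-axes. The condition \(T>\Ts\) implies that
\begin{equation}\label{eq:visible}
 \bigl(x+(-T,T)\theta\bigr)\cap\Ext\ne\emptyset\qquad\text{for all }x\in\overline D,\ \theta\in\Sph^{n-1}.
\end{equation}

\begin{theorem}[Lipschitz stability]\label{thm:lipschitz}
Assume \eqref{eq:transversal} and \(T>\Ts\). There is a constant \(C\), depending only on \(m,M,k,f,D,\Omega\) and \(T\), such that for all \(q_1,q_2\in\Qad\),
\begin{equation}\label{eq:lipschitz}
 \norm{q_1-q_2}_{L^2}+\norm{\diver((q_1-q_2)\nabla f)}_{L^2}\le C\,\dT.
\end{equation}
If \(\Omega\) is convex, then also \(\dT\le C\norm{\diver((q_1-q_2)\nabla f)}_{L^2}\).
\end{theorem}

\begin{theorem}[Exact region of uniqueness]\label{thm:uniqueness}
Assume \eqref{eq:affine}, and let \(\Omega\) be convex. For every \(T>0\) and all \(q_1,q_2\in\Qad\),
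\[
 u_{q_1}=u_{q_2}\ \text{ on }\Sigma_T
 \quad\Longleftrightarrow\quad
 q_1=q_2\ \text{ on }\{x\in\Omega:\dist(x,\partial\Omega)<T\}.
\]
\end{theorem}

\begin{theorem}[Failure of H\"older stability]\label{thm:instability}
Suppose that \(x_0+[-T,T]\theta\subset\Omega\) for some \(x_0\in D\) and \(\theta\in\Sph^{n-1}\). Let \(\ell\ge1\) be an integer and let \(\varepsilon>0\). There are \(c>0\), a neighborhood \(\mathcal N\) of \(\overline{\Sigma_T}\) in \(\R^{n+1}\), and nonnegative \(q_N^\pm\in C_c^\infty(D)\), \(N\ge1\), such that \(\norm{q_N^\pm}_{C^\ell}\le\varepsilon\) and
\[
 \norm{q_N^+-q_N^-}_{L^2}\ge cN^{-\ell-1/2},\qquad
 \norm{u_{q_N^+}-u_{q_N^-}}_{C^j(\mathcal N)}=O(N^{-i})\quad\text{for all }i,j\ge0.
\]
\end{theorem}

\begin{corollary}\label{cor:trichotomy}
Assume \eqref{eq:affine}, and let \(\Omega\) be convex.
\begin{enumerate}
\item[\rm(i)] The map \eqref{eq:map} is injective on \(\Qad\) if and only if \(T\ge\Tu\).
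\item[\rm(ii)] If \(T<\Ts\), then \(\norm{q_1-q_2}_{L^2}\) is not bounded on \(\Qad\) by a constant times any positive power of any Sobolev norm of the difference of the Cauchy data on \(\Sigma_T\).
\item[\rm(iii)] If \(T>\Ts\), then on \(\Qad\),
\[
 \norm{q_1-q_2}_{L^2}\le C\norm{\omega\cdot\nabla(q_1-q_2)}_{L^2},
 \qquad
 C^{-1}\dT\le\norm{\omega\cdot\nabla(q_1-q_2)}_{L^2}\le C\dT.
\]
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:comparison}
The coefficient class of \cite{DD} is contained in \eqref{eq:class} with \(n=m=3\) and a suitable \(M\). Let \(w=u_{q_1}-u_{q_2}\). The discrepancy used there dominates \(\norm{(\partial_t+\beta)w_{tt}}_{L^2(\Sigma_T)}\), and hence \(\dT\), because \(w_{tt}(0)=0\). The time condition used there implies
\[
 T^2>\max_{\overline\Omega}\psi-\min_{\overline D}\psi,\qquad \psi(x)=|x-x_0|^2,\quad x_0\notin\overline\Omega.
\]
Since \(\ell^2=\frac12\psi(x+\ell\theta)+\frac12\psi(x-\ell\theta)-\psi(x)\), this forces \(T>\Ts\). Thus Theorem~\ref{thm:lipschitz} yields the estimate of \cite{DD} with exponent \(1\). If \(D\) and \(\Omega\) are concentric balls and \(\Omega\) has radius \(R\), their condition requires \(T>\sqrt3\,R\), whereas \(\Tu=\Ts=R\).
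\end{remark}

\begin{remark}
The constant in \eqref{eq:lipschitz} comes from a compactness argument and is not explicit. We do not decide stability at the single time \(T=\Ts\). Theorems~\ref{thm:lipschitz} and~\ref{thm:instability} allow nonconvex \(\Omega\), but for such domains we do not find the exact uniqueness time. Theorem~\ref{thm:uniqueness} is false without convexity; see Remark~\ref{rem:nonconvex}.
\end{remark}

\section{The forward problem}\label{sec:forward}

For causal \(v\), set
\[
 Kv=k*v,\qquad K_1v=\partial_tKv=k(0)v+k'*v,\qquad L_qv=\Box v+\diver(q\nabla Kv).
\]
These operators commute with \(\partial_t\), and \eqref{eq:memory} reads \(L_qu=f\delta_0'\). For Lipschitz \(q\) and locally square-integrable \(y\), the identity \(q\nabla Ky=\nabla(qKy)-(Ky)\nabla q\) gives
\begin{equation}\label{eq:Y}
 L_qy=\Box Y+\partial_t(qK_1y)-\diver(\nabla q\,Ky),\qquad Y=y-qKy.
\end{equation}
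This is a form of MacCamy's device \cite{MacCamy}: in the unknown \(Y\), the memory is a first-order perturbation.

For \(t\ge0\), introduce the propagators
\[
 \sC(t)=\cos t\Lambda,\qquad \sE(t)=\frac{\sin t\Lambda}{\Lambda},\qquad
 \sS(t)=\sE(t)\diver,\qquad \sN(t)=\int_0^t\sS(t')\dd t'=\frac{1-\cos t\Lambda}{\Lambda^2}\diver.
\]
Their kernels are supported in \(\{|x|\le t\}\). On every Sobolev space, \(\sC(t)\) and \(\sS(t)\) have norm at most \(1\), while \(\sE(t)\) and \(\sN(t)\) gain one derivative with norm at most \(2+t\). Moreover,
\begin{equation}\label{eq:cos}
 \int_0^{t_0}\norm{\sC(t)g}^2\dd t\ge\frac{t_0}4\norm g^2,\qquad t_0>0,
\end{equation}
because \(\int_0^1\cos^2(\lambda t)\dd t\ge\frac14\) for every real \(\lambda\).

Write \(x=(x_1,x')\). We use the following three pairs of a space \(X\) and a norm on \(q\):
\begin{enumerate}
\item[(a)] \(X=L^2\) or \(X=H^1\), with \(\norm q_*=\norm q_{W^{1,\infty}}\);
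\item[(b)] \(X=H^\sigma\), \(\sigma>n/2+1\), with \(\norm q_*=\norm q_{H^\sigma}\);
\item[(c)] \(X=X_j=\{v:\partial_{x'}^\alpha v\in L^2\text{ for }|\alpha|\le j\}\), with \(\norm q_*=\sum_{|\alpha|\le j}\norm{\partial_{x'}^\alpha q}_{W^{1,\infty}}\).
\end{enumerate}

\begin{lemma}\label{lem:volterra}
In each case there is \(C_0\) with the following property. Let \(\mu\ge1+C_0\norm q_*\), \(h\in X\), \(p\in X^n\), and \(e^{-\mu t}F\in L^1(0,\infty;X^n)\). Then
\begin{equation}\label{eq:general}
 L_qy=h\delta_0'+\diver(p\,\delta_0+F)
\end{equation}
has a causal solution \(y\in\mathcal C_\mu(X)\). It is unique in \(L^2_{\rm loc}([0,\infty);L^2)\). The solution operator has norm at most \(2\) and depends continuously on \(q\) in operator norm. If \(\varrho\colon\R^n\to\R\) is \(1\)-Lipschitz and the right-hand side of \eqref{eq:general} is supported in \(\{t\ge\varrho(x)\}\), then so is \(y\).
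\end{lemma}

\begin{proof}
By \eqref{eq:Y}, Duhamel's formula, and the identity \(\sS*Kg=\sN*K_1g\), equation \eqref{eq:general} is equivalent to
\begin{equation}\label{eq:duhamel}
\begin{aligned}
 y-\mathcal V_qy&=\sC h+\sS p+\sS*F,\\
 \mathcal V_qy&=qKy-\sC*(qK_1y)+\sN*(\nabla q\,K_1y).
\end{aligned}
\end{equation}
In all three cases,
\[
 \norm{qv}_X\le C\norm q_*\norm v_X,\qquad \norm{\sN(t)(v\nabla q)}_X\le C(1+t)\norm q_*\norm v_X.
\]
In case (b) this uses that \(H^\sigma\) and \(H^{\sigma-1}\) are algebras. On \(\mathcal C_\mu(X)\), the norm of \(K\) is at most \(\norm k_{L^\infty}/\mu\), and that of \(K_1\) is at most \(|k(0)|+\norm{k'}_{L^1}\). Hence \(\norm{\mathcal V_q}\le C\norm q_*/\mu\le\frac12\) for a suitable \(C_0\). By Young's inequality, the same bound holds on \(L^2(0,T;X)\) with the weight \(e^{-\mu t}\). The Neumann series now gives existence, uniqueness and the norm bound. Continuity follows because \(\mathcal V_q\) is linear in \(q\). Every operator in \eqref{eq:duhamel} preserves the property of being supported in \(\{t\ge\varrho(x)\}\).
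\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forward}]
Use case (b) to solve
\begin{equation}\label{eq:acceleration}
 L_qa_q=\Delta f\,\delta_0'-\diver\bigl((k(0)\delta_0+k')\,q\nabla f\bigr),
\end{equation}
and put \(u_q(t)=f+\int_0^t(t-t')a_q(t')\dd t'\) for \(t\ge0\). As a causal distribution, \(u_q\) satisfies \(\partial_t^2u_q=f\delta_0'+a_q\). Since \(K\delta_0'=k(0)\delta_0+k'\), equation \eqref{eq:acceleration} says that \(L_q\partial_t^2u_q=f\delta_0'''\). Integrating twice gives \(L_qu_q=f\delta_0'\). The remaining assertions follow from Lemma~\ref{lem:volterra}.
\end{proof}

\section{Difference equation and boundary reduction}\label{sec:reduction}

\subsection{Reduction to a linear problem}

The inverse problem will be reduced to
\begin{equation}\label{eq:linear}
 L_qy=h\delta_0'+\diver(rb),\qquad y\text{ causal},
\end{equation}
where
\begin{equation}\label{eq:linear-data}
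 q\in\Qad,\qquad b\in\mathcal C_\mu(L^\infty)^n\text{ for some }\mu,\qquad
 r,h\in L^2\text{ are supported in }\overline D.
\end{equation}
By Lemma~\ref{lem:volterra}, the solution lies in \(\mathcal C_{\mu'}(L^2)\) for some \(\mu'\). By \eqref{eq:Y},
\begin{equation}\label{eq:Y-linear}
 \Box Y=h\delta_0'-\partial_t(qK_1y)+\diver(\nabla q\,Ky+rb).
\end{equation}
We add to this equation its reflection in time. The terms with \(\delta_0'\) cancel, and we obtain
\begin{equation}\label{eq:even}
 \Box Y^{\rm e}=-\partial_t(qK_1y)^{\rm o}+\diver(\nabla q\,Ky+rb)^{\rm e}\qquad\text{in }\R^{n+1}.
\end{equation}

\begin{lemma}\label{lem:reduction}
Let \(q_1,q_2\in\Qad\) and \(w=u_{q_1}-u_{q_2}\). Let \(y\) solve \eqref{eq:linear} with
\begin{equation}\label{eq:identification}
 q=q_1,\qquad r=q_1-q_2,\qquad h=-\diver(r\nabla f),\qquad b=-\nabla a_{q_2}.
\end{equation}
Then \(y\in C([0,\infty);H^1)\) and \(w=K\partial_t^{-2}y\). In particular,
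\begin{equation}\label{eq:data-y}
 C^{-1}\dT\le\norm y_{L^2(\Sigma_T)}\le C\dT,
\end{equation}
with \(C\) depending only on \(k\) and \(T\).
\end{lemma}

\begin{proof}
We have \(h\in H^{m-1}\) and \(b\in\mathcal C_\mu(H^{m-1})^n\). The space \(H^{m-1}\) is an algebra contained in \(H^1\cap L^\infty\), so Lemma~\ref{lem:volterra} applies with \(X=H^1\). The right-hand side of \eqref{eq:linear} equals \(-\diver(r\nabla\partial_t^2u_{q_2})\), whereas \(L_{q_1}w=-K\diver(r\nabla u_{q_2})\). Uniqueness gives \(w=K\partial_t^{-2}y\), and therefore \(\partial_t^3w=k(0)y+k'*y\). Since \(k(0)\ne0\), this Volterra operator is invertible on \(L^2(0,T;L^2(\partial\Omega))\).
\end{proof}

\subsection{Boundary reduction}

\begin{lemma}\label{lem:exterior}
The function \(y\) of Lemma~\ref{lem:reduction} satisfies
\(\norm y_{L^2(\Ext\times(0,T))}\le C\norm y_{L^2(\Sigma_T)}\), where \(C=C(\Omega,T)\).
\end{lemma}

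\begin{proof}
Given \(g\in C_c^\infty(\Ext\times(0,T))\), let \(\varphi\) be the smooth solution of \(\Box\varphi=g\) in \(\Ext\times\R\) that vanishes on \(\partial\Omega\times\R\) and for \(t\ge T\). The hidden regularity estimate of \cite{LLT} states that \(\norm{\partial_\nu\varphi}_{L^2(\Sigma_T)}\le C\norm g\). The function \(y\) is causal and satisfies \(\Box y=0\) near \(\overline\Ext\times\R\). Green's formula, applied to mollifications of \(y\), gives \(|\iint yg|=|\int_{\Sigma_T}y\,\partial_\nu\varphi|\). The lemma follows by duality.
\end{proof}

The next lemma is needed only for the reverse inequality in Theorem~\ref{thm:lipschitz}. It is the familiar trace bound for waves that cross a surface transversally (compare \cite{SU}), and we give an elementary proof.

\begin{lemma}\label{lem:trace}
Let \(\Omega\) be convex and let \(D'\Subset\Omega\) be open. For \(g\in C_c^\infty(D')\),
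\[
 \norm{\sC g}_{L^2(\Sigma_T)}+\norm{\nabla\sE g}_{L^2(\Sigma_T)}\le C\norm g.
\]
\end{lemma}

\begin{proof}
After a partition of unity and a translation, we may assume that \(B(0,d)\subset\Omega\) and \(\supp g\subset B(0,d/2)\), with \(d>0\) fixed. By convexity, the outer normal satisfies \(x\cdot\nu\ge d\) on \(\partial\Omega\). Let \(v=\sE g\). Then
\begin{equation}\label{eq:boost}
 t\partial_iv+x_iv_t=\sC(x_ig),
\end{equation}
since both sides solve the wave equation with the same initial data.

The energy \(\mathcal E(t)=\frac12\int_\Omega(v_t^2+|\nabla v|^2)\) is at most \(\frac12\norm g^2\). Hence
\[
 \int_{\Sigma_T}t\,v_t\,\partial_\nu v=\int_0^Tt\,\mathcal E'(t)\dd t\ge-\frac T2\norm g^2.
\]
Put \(J(g)=\norm{\sC g}_{L^2(\Sigma_T)}^2\). Substituting \eqref{eq:boost} and using Young's inequality, we get
\[
 J(g)\le\frac Td\norm g^2+d^{-2}\sum_iJ(x_ig).
\]
We iterate this inequality \(N\) times. By the \(H^1\) trace theorem, the remainder \(d^{-2N}\sum J(x_{i_1}\cdots x_{i_N}g)\) is at most \(C_gN^24^{-N}\), which tends to zero. Thus \(J(g)\le(T/d)\sum_{j\ge0}4^{-j}\norm g^2\). The bound for \(\nabla v\) follows from \eqref{eq:boost}, because \(v\) vanishes near \(\partial\Omega\) for \(t<d/2\).
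\end{proof}

\section{Carleman estimate and unique continuation}\label{sec:carleman}

\subsection{A negative-order Carleman estimate}

Let \(P=\sum_{j=1}^{n+1}\epsilon_j\partial_j^2\) on \(\R^{n+1}\), with \(\epsilon_j=\pm1\). Let \(\phi\) be smooth and real near \(z_0\), with \(\nabla\phi(z_0)\ne0\). Assume that
\begin{equation}\label{eq:pseudoconvex}
 \sum_{i,j}\epsilon_i\epsilon_j\,\partial_i\partial_j\phi(z_0)\,\zeta_i\overline{\zeta_j}>0
 \quad\text{whenever}\quad
 0\ne\zeta\in\R^{n+1}+i[0,\infty)\nabla\phi(z_0),\quad \sum_j\epsilon_j\zeta_j^2=0.
\end{equation}
By H\"ormander's theorem \cite[Theorem~28.2.3]{Hormander}, the point \(z_0\) has a neighborhood \(V_0\) such that, for large \(s\),
\begin{equation}\label{eq:hormander}
 s^3\norm{e^{s\phi}v}^2+s\norm{e^{s\phi}\nabla v}^2\le C\norm{e^{s\phi}Pv}^2,\qquad v\in C_c^\infty(V_0).
\end{equation}
By mollification, this extends to compactly supported \(v\in H^1(V_0)\) with \(Pv\in L^2\). We now lower the order by one, as is done by other means in \cite{IY03,DD}. In this subsection, \(\nabla\), \(\diver\), \(\Delta\) and convolution act in all \(n+1\) variables, and functions may be complex-valued.

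\begin{lemma}\label{lem:carleman}
Assume \eqref{eq:pseudoconvex}. Let \(V\Subset V_0\) be open and let \(\chi\in C_c^\infty(V)\). There are \(C\) and \(s_0\) such that, whenever \(v,F\in L^2(V)\) satisfy \(Pv=\diver F\) in \(V\) and \(s\ge s_0\),
\begin{equation}\label{eq:carleman}
 s\norm{e^{s\phi}\chi v}^2\le C\norm{e^{s\phi}\chi F}^2+C\int_{\supp\nabla\chi}e^{2s\phi}\bigl(|v|^2+|F|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have \(P(\chi v)=\diver\widetilde F+G\), where
\[
 \widetilde F_j=\chi F_j+2\epsilon_jv\,\partial_j\chi,\qquad G=-F\cdot\nabla\chi-vP\chi.
\]
Let \(\Gamma\) be the fundamental solution of \(\Delta\), multiplied by a cutoff that is supported in the unit ball and equals one near the origin. Then \(\Delta\Gamma=\delta-\rho\), where \(\delta\) is the Dirac mass at the origin and \(\rho\in C_c^\infty\). Also \(|\widehat\Gamma(\xi)|\le C(1+|\xi|)^{-2}\). Put \(\Gamma_s(z)=s^{n-1}\Gamma(sz)\) and \(\rho_s(z)=s^{n+1}\rho(sz)\).

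For \(|\alpha|\le2\), convolution with \(\partial^\alpha\Gamma_s\) has norm \(O(s^{|\alpha|-2})\) on \(L^2\), and convolution with \(\partial^\alpha\rho_s\) has norm \(O(s^{|\alpha|})\). These kernels are supported in \(\{|z|\le1/s\}\), and \(s\phi\) has bounded oscillation at that scale. Decomposing into cubes of side \(1/s\), we see that the same bounds hold in the norm \(\norm{e^{s\phi}\,\cdot\,}\) for functions supported in \(V\).

Set \(v_0=\rho_s*(\chi v)\) and \(v_j=\partial_j\Gamma_s*(\chi v)\) for \(j\ge1\). Then \(\chi v=v_0+\sum_{j\ge1}\partial_jv_j\). For large \(s\), these functions lie in \(H^1\) and have compact support in \(V_0\). Since \(P\) commutes with convolution,
\[
 s^{-1}\norm{e^{s\phi}Pv_0}+\sum_{j\ge1}\norm{e^{s\phi}Pv_j}
 \le C\norm{e^{s\phi}\widetilde F}+Cs^{-1}\norm{e^{s\phi}G}.
\]
Now apply \eqref{eq:hormander}, keeping the first term on its left for \(v_0\) and the second for \(v_j\). This gives \eqref{eq:carleman}.
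\end{proof}

\subsection{The first arrival time}

For a causal function \(y\), define
\[
 \arr(x)=\inf\{t:(x,t)\in\supp y\}\in[0,\infty].
\]
This function is lower semicontinuous, and the infimum is attained when it is finite. The next proposition is a version of Tataru's theorem \cite{Tataru}. Unique continuation in the presence of memory goes back to \cite{BDU}, and the Gaussian transform used below to \cite{Robbiano}. We include a proof because our solutions are only in \(L^2\) and our kernel is only in \(W^{1,1}\).

\begin{proposition}\label{prop:arrival}
Let \(q\in W^{1,\infty}\), and let \(U\subset\R^n\) be open. Suppose that \(y\) is causal, belongs to \(\mathcal C_{\mu_0}(L^2)\) for some \(\mu_0\), and satisfies \(L_qy=0\) in \(U\times\R\). If the segment from \(x\) to \(\bar x\) lies in \(U\), then
\[
 \arr(\bar x)\le\arr(x)+|\bar x-x|.
\]
\end{proposition}

\begin{proof}
Steps 1--3 prove the following claim. If \(\varphi\) is smooth, \(\varphi\le\arr\) near \(x_0\in U\), and \(\varphi(x_0)=\arr(x_0)<\infty\), then \(|\nabla\varphi(x_0)|\le1\). After a translation in space and time, we may assume \(x_0=0\) and \(\varphi(0)=0\). Suppose, for a contradiction, that \(|\nabla\varphi(0)|>1\).

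\medskip\noindent\emph{Step 1: A family of elliptic equations.}
Let \(g\) be any of \(y\), \(Ky\), \(K_1y\), \(Y\). For \(x\) near \(0\), the function \(g\) vanishes when \(t<\varphi(x)\). For real \(\alpha\) and \(\sigma\), define
\[
 g_\alpha(x,\sigma)=\int_\R e^{-s(t+\alpha-i\sigma)^2/2}g(x,t)\dd t.
\]
This transform turns \(\partial_t\) into \(-i\partial_\sigma\). Hence, by \eqref{eq:Y},
\begin{equation}\label{eq:elliptic}
 -\Delta_{x,\sigma}Y_\alpha=i\partial_\sigma\bigl(q(K_1y)_\alpha\bigr)+\diver_x\bigl(\nabla q\,(Ky)_\alpha\bigr),\qquad x\in U.
\end{equation}
For \(\kappa\in L^1(0,\infty)\) we also have
\begin{equation}\label{eq:shift}
 (\kappa*y)_\alpha=\int_0^\infty\kappa(t')\,y_{\alpha+t'}\dd t'.
\end{equation}

For small \(a,\eta>0\), set
\[
 \Psi=\tfrac12\bigl((\varphi(x)+a)^2-\sigma^2\bigr),\qquad \phi=\Psi-\eta(|x|^2+\sigma^2).
\]
Then \(\nabla\phi(0)=(a\nabla\varphi(0),0)\). Let \(e\) be the unit vector in this direction. For the Laplacian, the vectors in \eqref{eq:pseudoconvex} are \(\zeta=\xi+i|\xi|e\) with \(0\ne\xi\perp e\). For such vectors,
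\[
 \phi''(0)(\zeta,\bar\zeta)=\phi''(0)(\xi,\xi)+|\xi|^2\phi''(0)(e,e)
 \ge\bigl(|\nabla\varphi(0)|^2-1-2a\norm{\varphi''(0)}-4\eta\bigr)|\xi|^2,
\]
where \(\norm{\varphi''(0)}\) is the operator norm of the Hessian. Fix \(a\) and \(\eta\) so that the right-hand side is positive. Choose a small neighborhood \(V\) of the origin on which Lemma~\ref{lem:carleman} applies and \(\varphi\ge-a/2\). Let \(\chi\in C_c^\infty(V)\) equal one near the origin. There is \(\delta>0\) such that \(\phi\le\Psi-2\delta\) on \(\supp\nabla\chi\).

\medskip\noindent\emph{Step 2: Absorption of the memory.}
Fix \(\mu>|\mu_0|+2\norm q_{L^\infty}\norm k_{L^\infty}\). For \((x,\sigma)\in V\), \(t\ge\varphi(x)\) and \(\alpha\ge a\), we have
\[
 (t+\alpha)^2-(\varphi+a)^2\ge a\,(t-\varphi+\alpha-a).
\]
Therefore, if \(sa\ge2\mu\),
\begin{equation}\label{eq:apriori}
 \norm{e^{s\Psi}g_\alpha}_{L^2(V)}\le Ce^{-\mu(\alpha-a)},\qquad\alpha\ge a.
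\end{equation}
In particular, the quantities
\[
 N(g)=\sup_{\alpha\ge a}e^{\mu(\alpha-a)}\norm{e^{s\phi}\chi g_\alpha}
\]
are finite. By \eqref{eq:shift}, \(N(Ky)\le\mu^{-1}\norm k_{L^\infty}N(y)\) and \(N(K_1y)\le CN(y)\). The choice of \(\mu\) then gives \(N(y)\le2N(Y)\).

Apply Lemma~\ref{lem:carleman} to \eqref{eq:elliptic} for each \(\alpha\ge a\), and use \eqref{eq:apriori} on \(\supp\nabla\chi\). We obtain \(sN(Y)^2\le CN(y)^2+Ce^{-4s\delta}\). Hence \(N(y)\le Ce^{-2s\delta}\) for all large \(s\).

\medskip\noindent\emph{Step 3: Return to the time variable.}
Choose a ball \(W\) centered at \(0\) and \(\varepsilon>0\) such that \(\chi=1\) and \(\phi\ge a^2/2-\delta\) on \(W\times[-\varepsilon,\varepsilon]\). We also require \(a'=a+\varepsilon\) to satisfy \((a')^2/2<a^2/2+\delta\). The function \(y_\alpha(x,\sigma)\) is holomorphic in \(\alpha-i\sigma\). The mean value property on the disk of radius \(\varepsilon\) about \(a'\), together with Step 2, gives
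\[
 \Bigl\lVert\int e^{-s(t+a')^2/2}y(\cdot,t)\dd t\Bigr\rVert_{L^2(W)}\le Ce^{-s\vartheta_0},\qquad\vartheta_0=a^2/2+\delta.
\]
On \(W\), the function \(y\) is supported in \(t+a'\ge a/2\). The integral is thus the Laplace transform \(\widehat G(s)\) of \(G(\vartheta)=y(\cdot,t)/(t+a')\), where \(\vartheta=(t+a')^2/2\). For \(\vartheta_1<\vartheta_0\), we use Phragm\'en's identity
\[
 \int_0^\infty\bigl(1-\exp(-e^{s(\vartheta_1-\vartheta)})\bigr)G(\vartheta)\dd\vartheta
 =\sum_{j\ge1}\frac{(-1)^{j+1}}{j!}e^{js\vartheta_1}\widehat G(js).
\]
As \(s\to\infty\), the left-hand side tends to \(\int_0^{\vartheta_1}G\) and the right-hand side tends to zero. Hence \(G=0\) on \((0,\vartheta_0)\). Since \((a')^2/2<\vartheta_0\), the function \(y\) vanishes near \((0,0)\). This contradicts \(\arr(0)=0\) and proves the claim.

\medskip\noindent\emph{Step 4: Conclusion.}
After subdividing the segment, we may assume that \(|x-\bar x|\le\rho\) and \(B(\bar x,2\rho)\subset U\). We may also assume \(\arr(x)<\infty\). Given \(\varepsilon>0\), choose a smooth function \(\beta\) on \([0,2\rho)\) such that \(\beta(d)=(1+\varepsilon)d\) for \(d\le\rho\), \(\beta'\ge1+\varepsilon\), and \(\beta(d)\to\infty\) as \(d\to2\rho\).

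The function \(\arr+\beta(|\cdot-\bar x|)\) attains a finite minimum in \(B(\bar x,2\rho)\). If it did so at a point other than \(\bar x\), then \(\varphi=\mathrm{const}-\beta(|\cdot-\bar x|)\) would contradict the claim. Hence \(\arr(\bar x)\le\arr(x)+(1+\varepsilon)|x-\bar x|\). Let \(\varepsilon\to0\).
\end{proof}

\section{A transport estimate and recovery of the coefficient}\label{sec:contact}

The first lemma recovers \(r\) from \(\diver(r\nabla f)\). Part (ii) uses the same identity as the transport lemma of \cite{DD}. We keep the term that comes from the convexity of the weight, so the weight need not be monotone in the direction \(\omega\).

\begin{lemma}\label{lem:transport}
Let \(W\subset\R^n\) be compact and let \(\psi\) be smooth. Assume one of the following:
\begin{enumerate}
\item[\rm(i)] \(\nabla f\cdot\nabla\psi\) is positive on \(W\), or negative on \(W\);
\item[\rm(ii)] \(\nabla f=\omega\ne0\) is constant near \(W\), and \(\psi''=2I\).
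\end{enumerate}
Then there are \(C\) and \(s_0\) such that, for \(s\ge s_0\) and all \(r\in L^2\) supported in \(W\) with \(\diver(r\nabla f)\in L^2\),
\[
 s\norm{e^{s\psi}r}^2\le C\norm{e^{s\psi}\diver(r\nabla f)}^2.
\]
\end{lemma}

\begin{proof}
With \(v=e^{s\psi}r\), we have
\[
 e^{s\psi}\diver(r\nabla f)=\diver(v\nabla f)-s(\nabla f\cdot\nabla\psi)v.
\]
The integrations by parts below are justified by Friedrichs' lemma. In case (i), pair this identity with \(v\) and use \(\int v\diver(v\nabla f)=\frac12\int v^2\Delta f\). This gives \((cs-C)\norm v\le\norm{e^{s\psi}\diver(r\nabla f)}\) with \(c>0\). In case (ii), the squared norm of the right-hand side equals
\[
 \norm{\omega\cdot\nabla v}^2+s^2\norm{(\omega\cdot\nabla\psi)v}^2+2s|\omega|^2\norm v^2.\qedhere
\]
\end{proof}

Condition \eqref{eq:transversal} implies \(\nabla f\ne0\) on \(\overline D\). Taking \(\psi=f\) in (i) and fixing \(s\), we obtain
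\begin{equation}\label{eq:poincare}
 \norm r\le C\norm{\diver(r\nabla f)},\qquad\supp r\subset\overline D.
\end{equation}

\begin{proposition}\label{prop:contact}
Let \(y\) solve \eqref{eq:linear}--\eqref{eq:linear-data} with \(h=-\diver(r\nabla f)\), and suppose that \(y=0\) on \(\Ext\times(0,T)\). Let \(B\) be a closed ball containing \(\supp r\). Let \(x_*\in\partial B\), and let \(e\) be the outer unit normal to \(B\) at \(x_*\). Assume that
\begin{enumerate}
\item[\rm(a)] either \(e\cdot\nabla f(x_*)\ne0\), or \(\nabla f\) is a nonzero constant near \(x_*\);
\item[\rm(b)] some \(o\in\Ext\) satisfies \((o-x_*)\cdot e\ge0\) and \(|o-x_*|<T\).
\end{enumerate}
Then \(x_*\notin\supp r\).
\end{proposition}

\begin{proof}
Take \(x_*=0\), so that \(B=\{|x|^2+2R\,x\cdot e\le0\}\) for some \(R>0\).

\medskip\noindent\emph{Step 1: Vanishing outside the ball.}
Since \(\Ext\) is open, we may assume \(o\cdot e>0\). If \(x\notin B\) is close to \(0\), then \((x+Re)\cdot(o-x)>0\). The distance to the center of \(B\) therefore increases along the segment from \(x\) to \(o\), and this segment avoids \(B\). We have \(L_qy=0\) in \((\R^n\setminus B)\times\R\) and \(\arr(o)\ge T\). Proposition~\ref{prop:arrival} gives \(\arr(x)\ge T-|o-x|\). Hence there are \(\varepsilon>0\) and a ball \(W\) centered at \(0\) such that
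\begin{equation}\label{eq:outside}
 y,\ Ky,\ K_1y,\ Y,\ rb\quad\text{vanish on }(W\setminus B)\times(-\infty,\varepsilon).
\end{equation}

\medskip\noindent\emph{Step 2: The weighted estimate.}
Set
\[
 \psi(x)=|x|^2+4R\,x\cdot e,\qquad\phi(x,t)=\psi(x)-t^2/2.
\]
On \(B\times\R\) we have \(\phi\le-|x|^2-t^2/2\). Condition \eqref{eq:pseudoconvex} holds for \(\Box\) at the origin. Indeed, \(\zeta_t^2=\zeta_x\cdot\zeta_x\) implies \(|\zeta_t|\le|\zeta_x|\), and then \(2|\zeta_x|^2-|\zeta_t|^2>0\) for \(\zeta\ne0\). Shrink \(W\) and \(\varepsilon\) so that Lemma~\ref{lem:carleman} applies on \(W\times(-\varepsilon,\varepsilon)\) and, using (a), so that Lemma~\ref{lem:transport} applies on \(\overline W\).

Choose \(\chi(x,t)=\chi_1(x)\chi_2(t)\) with compact support in \(W\times(-\varepsilon,\varepsilon)\). We take \(0\le\chi_i\le1\), \(\chi_i=1\) near the origin, and \(\chi_2\) even. There is \(\delta>0\) such that
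\begin{equation}\label{eq:gap}
 \phi\le-\delta\quad\text{on }(B\times\R)\cap\supp(1-\chi).
\end{equation}
Write
\[
 \norm g_s=\norm{e^{s\phi}g}_{L^2(W\times(0,\varepsilon))},\qquad |g|_s=\norm{e^{s\psi}g}_{L^2(W)}.
\]
For \(0\le t'\le t\) we have \(t^2-t'^2\ge(t-t')^2\). As in the Volterra lemma of \cite{DD}, Young's inequality gives \(\norm{\kappa*y}_s\le\norm{e^{-st^2/2}\kappa}_{L^1}\norm y_s\). Consequently,
\begin{equation}\label{eq:weighted-volterra}
 \norm{Ky}_s\le Cs^{-1/2}\norm y_s,\qquad\norm{K_1y}_s\le C\norm y_s,\qquad
 \norm{rb}_s^2\le Cs^{-1/2}|r|_s^2.
\end{equation}
The last bound comes from integrating \(e^{-st^2}\) in \(t\). In particular, \(\norm Y_s\) and \(\norm y_s\) are comparable for large \(s\).

Apply Lemma~\ref{lem:carleman} to \eqref{eq:even}. By \eqref{eq:outside} and \eqref{eq:gap}, the cutoff terms and \(\norm{(1-\chi)Y}_s^2\) are \(O(e^{-2s\delta})\). Thus
\[
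 s\norm y_s^2\le C\norm y_s^2+C\norm{rb}_s^2+Cse^{-2s\delta}.
\]
For large \(s\), it follows that
\begin{equation}\label{eq:y-bound}
 s\norm y_s^2\le Cs^{-1/2}|r|_s^2+Cse^{-2s\delta}.
\end{equation}

\medskip\noindent\emph{Step 3: The initial trace.}
Put \(F_0=-qK_1y\), \(F=\nabla q\,Ky+rb\), and \(\varrho=e^{s\psi}\chi_1\). By \eqref{eq:Y-linear},
\[
 \Box(\varrho Y)=\varrho h\,\delta_0'+\partial_t(\varrho F_0)+\diver(\varrho F-2Y\nabla\varrho)+Y\Delta\varrho-F\cdot\nabla\varrho.
\]
Here \(|\nabla\varrho|\le Cse^{s\psi}\) and \(|\Delta\varrho|\le Cs^2e^{s\psi}\). For \(0<t<1/s\), the norm of \(\sE(t)\) on \(L^2\) is at most \(1/s\). Duhamel's formula therefore gives, for these \(t\),
\[
 \norm{\sC(t)(\varrho h)}\le|Y(t)|_s+C\int_0^{1/s}\bigl(s|Y(t')|_s+|F_0(t')|_s+|F(t')|_s\bigr)\dd t'.
\]
Square this inequality and integrate over \((0,1/s)\), where \(e^{s\phi}\) and \(e^{s\psi}\) are comparable. By \eqref{eq:cos}, \eqref{eq:weighted-volterra} and \eqref{eq:y-bound},
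\begin{equation}\label{eq:h-bound}
 |\chi_1h|_s^2\le Cs\norm y_s^2+Cs^{-1}\norm{rb}_s^2\le Cs^{-1/2}|r|_s^2+Cse^{-2s\delta}.
\end{equation}

\medskip\noindent\emph{Step 4: Absorption.}
We have \(\diver(\chi_1r\nabla f)=-\chi_1h+r\nabla\chi_1\cdot\nabla f\). By \eqref{eq:gap} at \(t=0\), both \(|r\nabla\chi_1|_s\) and \(|(1-\chi_1)r|_s\) are \(O(e^{-s\delta})\). Lemma~\ref{lem:transport}, applied to \(\chi_1r\), and \eqref{eq:h-bound} give
\[
 s|r|_s^2\le Cs^{-1/2}|r|_s^2+Cse^{-2s\delta}.
\]
Hence \(|r|_s\le Ce^{-s\delta}\) for all large \(s\). Letting \(s\to\infty\), we find that \(r=0\) on \(W\cap\{\psi>-\delta\}\), which is a neighborhood of \(x_*\).
\end{proof}

\begin{corollary}\label{cor:linear}
Assume \eqref{eq:transversal} and \(T>\Ts\). Let \(y\) solve \eqref{eq:linear}--\eqref{eq:linear-data} with \(h=-\diver(r\nabla f)\). If \(y=0\) on \(\Ext\times(0,T)\), then \(r=0\).
\end{corollary}

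\begin{proof}
Suppose that \(S=\supp r\) is not empty. For small \(\varepsilon>0\), the function \(\psi_\varepsilon=\psi_0+\varepsilon|x|^2\) still satisfies \eqref{eq:transversal}. Let \(x_*\) maximize \(\psi_\varepsilon\) on \(S\), and put \(p=\nabla\psi_\varepsilon(x_*)\ne0\). By convexity of \(\psi_0\),
\[
 p\cdot(x-x_*)+\varepsilon|x-x_*|^2\le\psi_\varepsilon(x)-\psi_\varepsilon(x_*)\le0,\qquad x\in S.
\]
Thus \(S\) lies in a closed ball that has \(x_*\) on its boundary, with outer normal \(e=p/|p|\) there. Hypothesis (a) of Proposition~\ref{prop:contact} holds. Hypothesis (b) follows from \eqref{eq:visible} with any \(\theta\perp e\). Hence \(x_*\notin S\), a contradiction.
\end{proof}

\section{Observation of high frequencies}\label{sec:high}

The next proposition follows the defect-measure approach \cite{BG} to the observability theorem of \cite{BLR}. The reflection \eqref{eq:even} allows a ray to be observed in either direction, although the equation is not reversible.

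\begin{proposition}\label{prop:high}
Let \(T>\Ts\), and fix \(q\) and \(b\) as in \eqref{eq:linear-data}. Let \(r_j,h_j\) be supported in \(\overline D\) and converge weakly to zero in \(L^2\). If the corresponding solutions \(y_j\) of \eqref{eq:linear} tend to zero in \(L^2(\Ext\times(0,T))\), then \(\norm{h_j}\to0\).
\end{proposition}

\begin{proof}
Let \(\mathcal H=L^2(\R^n\times(0,T))\). By Lemma~\ref{lem:volterra}, all the sequences below are supported in a fixed compact set for \(t\le T\). The operators \(\sE(t)\) and \(\sN(t)\) gain one derivative. By Rellich's theorem at each time and dominated convergence, they map weakly null sequences with fixed compact support in \(L^2\) to null sequences in \(\mathcal H\). Convolution with them does the same for such sequences in \(\mathcal H\).

\medskip\noindent\emph{Step 1: The source is negligible.}
If \(b\in C^1([0,T];L^\infty)^n\), an integration by parts gives
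\[
 \sS*(r_jb)=\sN\bigl(r_jb(0)\bigr)+\sN*(r_jb_t)\longrightarrow0\quad\text{in }\mathcal H.
\]
By uniform approximation, \(\sS*(r_jb)\to0\) in \(\mathcal H\) for every continuous \(b\). Since \(I-\mathcal V_q\) is invertible on \(\mathcal H\), formula \eqref{eq:duhamel} allows us to assume that \(b=0\).

\medskip\noindent\emph{Step 2: The memory is a damping.}
The sequence \(y_j\) is bounded in \(C([0,T];L^2)\) and weakly null in \(\mathcal H\). By \eqref{eq:duhamel}, the functions \(Y_j=y_j-qKy_j\) satisfy
\[
 \partial_t^{-1}Y_j=\sE h_j-\sE*(qK_1y_j)+\partial_t^{-1}\sN*(\nabla q\,K_1y_j)\longrightarrow0\quad\text{in }\mathcal H.
\]
It follows that \(\kappa*Y_j\to0\) in \(\mathcal H\) for \(\kappa\in C^1[0,T]\), and by density for \(\kappa\in L^1(0,T)\). The operator \(I-qK\) is invertible on \(\mathcal H\) and commutes with convolution in time, so \(\kappa*y_j\to0\) as well. Therefore \(Ky_j\), \(y_j-Y_j\) and \(K_1y_j-k(0)Y_j\) all tend to zero in \(\mathcal H\). By \eqref{eq:even}, the functions \(Z_j=Y_j^{\rm e}\) satisfy
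\begin{equation}\label{eq:damped}
 \Box Z_j+\partial_t(cZ_j)\longrightarrow0\quad\text{in }H^{-1}(\R^n\times(-T,T)),\qquad c=k(0)q(x)\operatorname{sgn}t.
\end{equation}

\medskip\noindent\emph{Step 3: Propagation.}
By \cite{Gerard,Tartar}, a subsequence of \((Z_j)\) has a microlocal defect measure. This is a nonnegative Radon measure \(\mathfrak m\) on the cosphere bundle of \(\R^n\times(-T,T)\) such that \(\ip{AZ_j}{Z_j}\to\int\sigma(A)\dd\mathfrak m\) for every classical pseudodifferential operator \(A\) of order zero with compactly supported kernel and principal symbol \(\sigma(A)\). Since \(\Box Z_j\) is bounded in \(H^{-1}\), the measure is carried by the set where \(p=|\xi|^2-\tau^2\) vanishes.

Now let \(A\) have order \(-1\) and principal symbol \(\mathfrak a\). By \eqref{eq:damped},
\[
 \ip{[\Box,A]Z_j}{Z_j}=\ip{\partial_tAZ_j}{cZ_j}+\ip{A\partial_t(cZ_j)}{Z_j}+o(1).
\]
The sequence \(Z_j\) is bounded in \(L^\infty(-T,T;L^2)\) and \(q\) is continuous. Hence there are smooth \(c_\varepsilon\) with \(|c_\varepsilon|\le\norm c_{L^\infty}\) and \(\sup_j\norm{(c-c_\varepsilon)Z_j}\to0\). Replace \(c\) by \(c_\varepsilon\), let \(j\to\infty\), and then let \(\varepsilon\to0\). This gives
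\[
 \Bigl|\int\{p,\mathfrak a\}\dd\mathfrak m\Bigr|\le2\norm c_{L^\infty}\int|\tau\mathfrak a|\dd\mathfrak m.
\]
Let \(\mathfrak m'\) be the image of \(\mathfrak m\) under \((x,t,\xi,\tau)\mapsto(x,t,\theta)\), where \(\theta=-\xi/\tau\in\Sph^{n-1}\). Choosing \(\mathfrak a=\tau^{-1}g(x,t,-\xi/\tau)\) near \(\{p=0\}\), we obtain
\[
 \Bigl|\int(\partial_t+\theta\cdot\nabla_x)g\dd\mathfrak m'\Bigr|\le\norm c_{L^\infty}\int|g|\dd\mathfrak m'
\]
for all smooth compactly supported \(g\).

Take \(g=\zeta(t)g_0(x-t\theta,\theta)\) with \(g_0\ge0\). The time marginal of \(g_0(x-t\theta,\theta)\,\mathfrak m'\) has a bounded density \(\lambda(t)\), and \(|\int\zeta'\lambda|\le C\int|\zeta|\lambda\) for all \(\zeta\in C_c^\infty(-T,T)\). Hence \(\lambda\) is Lipschitz and \(|\lambda'|\le C\lambda\). If \(\lambda\) vanishes at one time, it vanishes identically.

\medskip\noindent\emph{Step 4: Conclusion.}
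Fix \((x_0,\theta_0)\), and let \(g_0\) be supported close to this point. If \(x_0\in\overline D\), then \eqref{eq:visible} gives \(t_0\in(-T,T)\) with \(x_0+t_0\theta_0\in\Ext\). Since \(Z_j\to0\) in \(L^2(\Ext\times(-T,T))\), the density \(\lambda\) vanishes near \(t_0\). If \(x_0\notin\overline D\), then all \(Z_j\) vanish in a fixed neighborhood of \((x_0,0)\) by finite propagation speed, so \(\lambda\) vanishes near \(0\). In both cases \(\lambda\equiv0\). Thus \(\mathfrak m=0\), and every subsequence of \((Z_j)\) has a further subsequence tending to zero in \(L^2_{\rm loc}\).

The uniform bound in \(L^\infty(-T,T;L^2)\) now shows that \(Y_j\), and hence \(y_j\), tends to zero in \(\mathcal H\). So does \(\sC h_j=(I-\mathcal V_q)y_j\). By \eqref{eq:cos}, \(\norm{h_j}\to0\).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
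We use the notation \eqref{eq:identification}. By \eqref{eq:poincare}, \eqref{eq:data-y} and Lemma~\ref{lem:exterior}, inequality \eqref{eq:lipschitz} follows from
\begin{equation}\label{eq:observability}
 \norm h\le C\norm y_{L^2(\Ext\times(0,T))}\qquad\text{for all }q_1,q_2\in\Qad.
\end{equation}
Suppose that \eqref{eq:observability} fails along a sequence of pairs \((q_{1,j},q_{2,j})\). Divide the corresponding \(r\), \(h\) and \(y\) by \(\norm h\). We obtain solutions of
\[
 L_{q_{1,j}}y_j=h_j\delta_0'+\diver(r_jb_j),\qquad h_j=-\diver(r_j\nabla f),\qquad b_j=-\nabla a_{q_{2,j}},
\]
with \(\norm{h_j}=1\) and \(y_j\to0\) in \(L^2(\Ext\times(0,T))\). By \eqref{eq:poincare}, the sequence \(r_j\) is bounded in \(L^2\).

Fix \(\sigma\in(n/2+1,m)\). The class \(\Qad\) is compact in \(H^\sigma\). Passing to a subsequence, we may assume that \(q_{1,j}\to q\) and \(q_{2,j}\to q'\) in \(H^\sigma\), with \(q,q'\in\Qad\). We may also assume that \(r_j\rightharpoonup r\) and \(h_j\rightharpoonup h=-\diver(r\nabla f)\) in \(L^2\). Then \(q_{1,j}\to q\) in \(W^{1,\infty}\), and Proposition~\ref{prop:forward} gives \(b_j\to b=-\nabla a_{q'}\) in \(\mathcal C_\mu(L^\infty)^n\).

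Let \(\widetilde y_j\) solve \eqref{eq:linear} with the data \((q,b,r_j,h_j)\). By Lemma~\ref{lem:volterra}, \(\widetilde y_j-y_j\to0\) in \(C([0,T];L^2)\). Hence \(\widetilde y_j\to0\) in \(L^2(\Ext\times(0,T))\). The weak limit of \(\widetilde y_j\) solves \eqref{eq:linear} with the data \((q,b,r,h)\), and it vanishes on \(\Ext\times(0,T)\). Corollary~\ref{cor:linear} gives \(r=0\), and therefore \(h=0\). Proposition~\ref{prop:high} now gives \(\norm{h_j}\to0\), a contradiction. This proves \eqref{eq:lipschitz}.

Now let \(\Omega\) be convex. Near \(\partial\Omega\) we have \(y=Y\), and by \eqref{eq:Y-linear},
\[
 Y=\sC h-\sC*(qK_1y)+\sS*(\nabla q\,Ky+rb).
\]
The two sources are supported in \(\overline D\). By Lemma~\ref{lem:volterra}, their norms in \(L^1(0,T;L^2)\) are at most \(C(\norm h+\norm r)\), uniformly on \(\Qad\). Mollify in \(x\), apply Lemma~\ref{lem:trace} and Minkowski's inequality, and pass to the limit using \(Y\in C([0,T];H^1)\). This gives \(\norm y_{L^2(\Sigma_T)}\le C(\norm h+\norm r)\). The reverse inequality follows from \eqref{eq:data-y} and \eqref{eq:poincare}.
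\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Use the notation \eqref{eq:identification}, and let \(S=\supp r\), which we may assume nonempty. Suppose first that \(\dist(S,\partial\Omega)\ge T\). By Lemma~\ref{lem:volterra} with \(\varrho=\dist(\cdot,S)\), the function \(y\) vanishes near \(\Sigma_T\) and at all earlier times. Hence \(u_{q_1}=u_{q_2}\) on \(\Sigma_T\).

Conversely, suppose that the traces agree. By Lemmas~\ref{lem:reduction} and~\ref{lem:exterior}, \(y=0\) on \(\Ext\times(0,T)\). Assume that some \(x_0\in S\) has \(d=\dist(x_0,\partial\Omega)<T\). The supporting hyperplane at a nearest boundary point gives a unit vector \(\theta\) such that
\[
 \overline\Omega\subset\{x:(x-x_0)\cdot\theta\le d\}.
\]
For large \(R\), let \(B\) be the smallest closed ball centered at \(x_0-R\theta\) that contains \(S\). Choose \(x_*\in S\cap\partial B\), and let \(e\) be the outer normal there. Then \(e\cdot\theta>0\). Since \(|x_*-x_0+R\theta|\ge R\), we also have
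\[
 (x_*-x_0)\cdot\theta\ge-\frac{(\operatorname{diam}S)^2}{2R}.
\]
Fix \(\ell\in(d,T)\). For large \(R\), the point \(o=x_*+\ell\theta\) lies in \(\Ext\), so hypothesis (b) of Proposition~\ref{prop:contact} holds. Hypothesis (a) holds by \eqref{eq:affine}. Thus \(x_*\notin S\), a contradiction.
\end{proof}

\begin{remark}\label{rem:nonconvex}
Convexity cannot be dropped from Theorem~\ref{thm:uniqueness}. Let \(\Omega=\{1<|x|<10\}\), \(q_2=0\), and \(q_1=\alpha(x_1)\beta(x')\). Here \(\alpha\in C_c^\infty(-5,5)\) equals one on \([-4,4]\), and \(\beta\) is smooth and positive exactly on a ball of radius \(1/2\) centered at a point with \(|x'|=3\). Let \(D\) be a small neighborhood of \(S=\supp q_1\), and let \(f=x_1\) within distance \(1\) of \(S\).

Then \(\dist(S,\partial\Omega)=3/2\), whereas \(h=-\partial_1q_1\) is supported at distance more than \(3\) from \(\partial\Omega\). Moreover, \(b=0\) on \(S\) for \(t<1\). Apply Lemma~\ref{lem:volterra} with \(\varrho=\min\{\dist(\cdot,\supp h),\,1+\dist(\cdot,S)\}\). It shows that the traces agree for \(T=2\), although \(q_1\ne q_2\) at points whose distance from \(\partial\Omega\) is less than \(2\).
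\end{remark}

The next proof uses the principle that a smoothing forward map cannot have a H\"older inverse; see \cite{Mandache,KRS}. To make the nonlinear map smoothing, we use coefficients that oscillate in one direction only.

\begin{proof}[Proof of Theorem~\ref{thm:instability}]
Take \(x_0=0\) and let \(\theta\) be the first coordinate vector. Choose \(T'>T\) and \(\chi\in C_c^\infty(D)\), with \(0\le\chi\le1\) and \(\chi=1\) on a cube \([0,\rho]^n\), such that
\[
 \mathcal T=\supp\chi+[-T',T']\theta\subset\Omega.
\]
Consider the coefficients
\[
 q_g(x)=\varepsilon_0\chi(x)\bigl(1+g(x_1)\bigr),\qquad g\in C^\infty(\R),\quad\norm g_{C^\ell}\le1.
\]
For small \(\varepsilon_0>0\), they satisfy \(q_g\ge0\) and \(\norm{q_g}_{C^\ell}\le\varepsilon\).

\medskip\noindent\emph{Step 1: The data are uniformly smooth.}
Each derivative \(\partial_{x'}^\alpha q_g\) is bounded in \(W^{1,\infty}\), uniformly in \(g\). By \eqref{eq:acceleration} and case (c) of Lemma~\ref{lem:volterra}, the solutions \(u_{q_g}\) are bounded in \(C([0,T'];X_j)\) for every \(j\). Let \(u_0\) be the solution for \(q=0\). Then
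\[
 \Box(u_{q_g}-u_0)=-\Delta(q_gKu_{q_g})+\diver(\nabla q_g\,Ku_{q_g}).
\]
Let \(\mathcal B\) be the Fr\'echet space of functions \(G\) that are supported in \(\supp\chi\times[0,T']\) and satisfy \(\partial_{x'}^\alpha G\in L^2(\R^{n+1})\) for all \(\alpha\). For \(t<T'\), the function \(u_{q_g}-u_0\) is a fixed sum of derivatives of terms \(\sE*G\), with \(G\) in a bounded subset of \(\mathcal B\).

The wave front set of any \(G\in\mathcal B\) lies in \(\{\xi'=0\}\). We use elliptic regularity, propagation of singularities \cite[Theorem~26.1.1]{Hormander}, and causality. They show that each singularity of \(\sE*G\) lies in the wave front set of \(G\) or on a forward null bicharacteristic issuing from it. These bicharacteristics have velocity \(\pm\theta\). Hence \(\sE*G\) is smooth on
\[
 \mathcal U=(\R^n\setminus\mathcal T)\times(-\infty,T').
\]
By the closed graph theorem, \(G\mapsto\sE*G\) is continuous from \(\mathcal B\) to \(C^\infty(\mathcal U)\).

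Fix \(\vartheta\in C_c^\infty(\mathcal U)\) equal to one on a neighborhood \(\mathcal N\) of \(\overline{\Sigma_T}\). Regard \(v_g=\vartheta(u_{q_g}-u_0)\) as a function on a fixed large torus of dimension \(n+1\). The family \((v_g)\) is then bounded in \(C^\infty\).

\medskip\noindent\emph{Step 2: Counting dimensions.}
Fix a nonzero \(g_0\in C_c^\infty(0,1)\). For \(\lambda\in\R^{N+1}\), put
\[
 g_\lambda(x_1)=\sum_{i=0}^N\lambda_i\,g_0\bigl((N+1)x_1/\rho-i\bigr).
\]
If \(c_0>0\) is small enough, independently of \(N\), then on the sphere \(|\lambda|=c_0N^{-\ell}\) we have
\[
 \norm{g_\lambda}_{C^\ell}\le1,\qquad\norm{q_{g_\lambda}-q_{g_{-\lambda}}}_{L^2}\ge cN^{-\ell-1/2}.
\]
Let \(\Pi_N\) project onto the first \(N\) real Fourier modes of the torus, ordered by frequency. By Lemma~\ref{lem:volterra}, \(\lambda\mapsto\Pi_Nv_{g_\lambda}\) is a continuous map from an \(N\)-sphere to \(\R^N\). The Borsuk--Ulam theorem gives \(\lambda\) with \(\Pi_Nv_{g_\lambda}=\Pi_Nv_{g_{-\lambda}}\). Set \(q_N^\pm=q_{g_{\pm\lambda}}\).

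The difference \(v_{g_\lambda}-v_{g_{-\lambda}}\) is bounded in \(C^\infty\), uniformly in \(N\). It contains only frequencies of size at least \(c'N^{1/(n+1)}\). It is therefore \(O(N^{-i})\) in \(C^j\) for all \(i\) and \(j\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trichotomy}]
Let \(d(x)=\dist(x,\partial\Omega)\). If \(T<\Tu\), then \(D\cap\{d>T\}\) is open and nonempty. By Theorem~\ref{thm:uniqueness}, a small bump function supported there has the same data as \(q=0\). If \(T\ge\Tu\) and the data agree, the same theorem shows that \(d=\Tu\) on the open set \(\{q_1\ne q_2\}\). Since \(d\) is not constant on any nonempty open subset of \(\Omega\), this set is empty. This proves (i).

If \(T<\Ts\), take \(x\in\overline D\) and \(\theta\) attaining the maximum in \eqref{eq:times}. By convexity, \(x+[-T,T]\theta\subset\Omega\), and this remains true when \(x\) is moved slightly into \(D\). Theorem~\ref{thm:instability}, with \(\ell\ge m\) and \(\varepsilon\) small, gives (ii).

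Finally, \eqref{eq:affine} implies \eqref{eq:transversal} with \(\psi_0(x)=\omega\cdot x\). Hence (iii) follows from Theorem~\ref{thm:lipschitz} and \eqref{eq:poincare}.
\end{proof}

\end{document}
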